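\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\BB{{\mathbb B}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\cH{{\mathcal H}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The Wong-Rosay theorem in Hilbert space]
{An elementary proof of the Wong-Rosay theorem \\ in Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Ma proved that a domain in a separable Hilbert space is
biholomorphic to the ball as soon as one of its automorphism orbits
accumulates at a $C^2$ strongly pseudoconvex boundary point. We give
a short, self-contained proof, which does not need separability. The
scaling maps come from one explicit linear fractional transformation,
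and Parseval's identity shows that they form a Cauchy sequence. No
normal family argument, weak or strong, is used.
\end{abstract}

\subjclass[2020]{Primary: 32M05; Secondary: 46G20}

\maketitle

\section{Introduction}

The purpose of this article is to give an elementary proof of the
following theorem, which is due to Kim and Ma [KMA] when the space is
separable.

\begin{theorem} \label{T:main}
Let $\Omega$ be a domain in a complex Hilbert space $\cH$. Suppose
that an orbit of its holomorphic automorphism group accumulates at a
$C^2$ strongly pseudoconvex boundary point. Then $\Omega$ is
biholomorphic to the open unit ball $\BB$ of $\cH$.
\end{theorem}

The domain need not be bounded or convex, and nothing is assumed
about the rest of its boundary. The definitions are recalled in
Section~2.

In $\CC^n$, the theorem was proved by Wong [WON] in 1977 for bounded
strongly pseudoconvex domains, by Rosay [ROS] in 1979 for all bounded
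domains, and by Efimov [EFI] in 1995 in general. A version for
manifolds is in [GKK]. The first result in infinite dimensions, for
bounded convex domains, is due to Kim and Krantz [KIK]. Byun,
Gaussier and Kim [BGK] dispensed with boundedness, and Kim and Ma
with convexity. The proof in [KMA] builds on both of these papers. It
localizes by means of pluri-subharmonic peak functions, applies
Pinchuk's scaling [PIN], calibrates the differentials by the
Gram-Schmidt process, and extracts a weak limit. The limit is then
shown to be bijective with the help of Kobayashi metric estimates and
polar decompositions.

The main point of the present proof is that no limit has to be
extracted. We normalize the scaling maps $\sigma_j$ to have
differential $I$ at the base point, as Frankel [FRA] does, and let
the Hilbert norm on the target depend on $j$. The Cauchy estimate for
$\sigma_k\circ\sigma_j^{-1}$ shows that these norms converge.
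Parseval's identity for the same map shows that $\{\sigma_j\}$ is a
Cauchy sequence. This removes the weak normal families, the
calibration and the polar decompositions. The preparatory steps
become short as well. Localization takes one application of the
maximum principle. Scaling takes one linear fractional map, because
we expand the defining function at the orbit point itself and not at
a nearby boundary point. Neither the Kobayashi metric nor
hyperbolicity is needed.

Several ideas are inherited. Trapping the scaled domain between two
nearly equal balls is part of the method of [KIK], [BGK] and [KMA].
In $\CC^n$ it is the idea behind Fridman's invariant [FRI] and the
squeezing function, from which Deng, Guan and Zhang [DGZ] derived
Wong's theorem. Our Lemma~\ref{L:parseval} is a variant of Lemma~5.3
of [KMA], and the contraction argument that ends our proof is
essentially their Lemma~5.4. All of these steps are proved below.

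Section 2 fixes the terminology. Section 3 contains the localization
and Section 4 the scaling. The theorem is proved in Section 5. The
last section comments on manifolds and on the smoothness hypothesis.

\section{Terminology}

Derivatives are taken in the sense of Fr\'echet. In particular, the
second derivative of a $C^2$ function is continuous in norm (see
Example~\ref{E:weak}). A {\it domain} is a connected open set. A map
is {\it biholomorphic} if it is holomorphic and has a holomorphic
inverse, and an {\it automorphism} of $\Omega$ is a biholomorphic map
of $\Omega$ onto itself. The orbit of $q\in\Omega$ {\it accumulates}
at $p\in\partial\Omega$ if there are automorphisms $\varphi$ with
$\|\varphi(q)-p\|$ arbitrarily small.

The point $p$ is {\it $C^2$ strongly pseudoconvex} if, near $p$, we
have $\Omega=\{\rho<0\}$ for a real $C^2$ function $\rho$ such that
$\rho(p)=0$, $d\rho(p;\cdot)\ne0$ and, for some $C>0$,
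$$
\partial\bar\partial\rho(p;v,v)\ge C\|v\|^2
\quad\text{whenever } \partial\rho(p;v)=0 .
$$
Here $\partial\rho$ is the complex linear part of $d\rho$, so that
$d\rho=2\re\partial\rho$. In Sections 3--5, $\Omega$ is as in
Theorem~\ref{T:main}, and the orbit of $q$ accumulates at the $C^2$
strongly pseudoconvex point $p$.

A {\it Hilbert norm} is a norm on $\cH$ that is equivalent to the
given one and comes from an inner product. It has the form
$\|Av\|$ with $A$ a positive invertible operator, so its open unit
ball is linearly isomorphic to $\BB$.

Let $\Delta$ be the open unit disc in $\CC$. A {\it disc centered at
$a$} is a holomorphic map $f:\Delta\to\Omega$ with $f(0)=a$. For
$0<s\le1$ we put
$$
K_s=\{f(\zeta)\mid f \text{ is a disc centered at } q,\ |\zeta|<s\}.
$$

From infinite dimensional holomorphy we use only power series, the
Cauchy estimates, the Schwarz lemma, the inverse function theorem,
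and the fact that locally uniform limits of holomorphic maps are
holomorphic. A general reference is [MUJ].

\section{Localization by the Maximum Principle}

\subsection{Local coordinates}
We start with the classical change of coordinates that makes the
boundary strongly convex, known as Narasimhan's lemma.

\begin{lemma} \label{L:normal}
There are a holomorphic coordinate $z$ centered at $p$, a Hilbert
norm $\|\cdot\|$, a bounded complex linear functional $\ell$, and a
$C^2$ local defining function $\rho$ such that
$$
\rho(z)=-2\re\ell(z)+\|z\|^2+o(\|z\|^2).
$$
\end{lemma}

\begin{proof}
Translate $p$ to $0$. Taylor's formula gives
$$
\rho(z)=-2\re\big(\ell(z)+Q(z)\big)+L(z)+o(\|z\|^2),
$$
where $\ell=-\partial\rho(0;\cdot)\ne0$, $Q$ is a holomorphic
quadratic form, and $L$ is the Levi form. Choose $e$ with
$\ell(e)=1$. Since $z-\ell(z)e\in\ker\ell$, there is a constant $C'$
such that
$$
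L(z)\ge \tfrac12 C\|z-\ell(z)e\|^2-C'|\ell(z)|^2 .
$$
Replacing $\rho$ by $\rho+N\rho^2$ replaces $Q$ by $Q-N\ell^2$ and
$L$ by $L+2N|\ell|^2$. Taking $N$ large, we may thus assume that
$\sqrt L$ is a Hilbert norm. Use it as the new norm, and use
$z+Q(z)e$ as the new local coordinate.
\end{proof}

We keep this norm, and identify points near $p$ with their
coordinates. Fix $0<r<1$. Since $d^2\rho(0;w,w)=2\|w\|^2$ and
$d^2\rho$ is continuous, there is a ball $U=\{\|z\|<\delta\}$, with
closure inside the coordinate neighborhood, such that
\begin{equation} \label{eq:taylor}
r\|w\|^2\le \rho(a+w)-\rho(a)-d\rho(a;w)\le r^{-1}\|w\|^2
\end{equation}
whenever $a$ and $a+w$ lie in $\overline U$. The next two lemmas
refer to this $r$ and this $U$.

\subsection{Localization of discs}
Statements of the following kind are well known; see [SIB], [FOR],
[BER], [GAU] and [BGK]. We give a direct proof with the local peak
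function $e^{-\ell}$.

\begin{lemma} \label{L:local}
If $a\in\Omega\cap U$ is close enough to $p$, then
$f(r\Delta)\subset U$ for every disc $f$ centered at $a$.
\end{lemma}

\begin{proof}
By (\ref{eq:taylor}) at the origin, $2\re\ell(z)>r\|z\|^2$ on
$\Omega\cap\overline U$. Put $m=r\delta^2/2$ and
$$
g(z)=\frac{\ell(z)-\ell(a)}{\ell(z)+\overline{\ell(a)}}\;e^{-\ell(z)} .
$$
Then $g(a)=0$, $|g|\le1$ on $\Omega\cap\overline U$, and
$|g|\le e^{-m}$ on $\Omega\cap\partial U$.

Suppose that $f(r\Delta)\not\subset U$, and let $s<r$ be the largest
radius such that $s\Delta$ lies in the open set $W=f^{-1}(U)$. The
function $g(f(\zeta))/\zeta$ is holomorphic on $W$. The upper limit
of its modulus is at most $1$ at points of
$\partial W\cap\partial\Delta$, and at most $e^{-m}/s$ at points of
$\partial W\cap\Delta$. The maximum principle gives
$$
|g\circ f|\le s\max(1,e^{-m}/s)\le\max(r,e^{-m})
\quad\text{on } s\Delta .
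$$

Let $\eta=|\ell(a)|^{1/2}$. We may assume that $\eta<\min(1,m)$. The
function $|\ell\circ f|$ equals $\eta^2$ at $0$, and exceeds $m$ at a
point of the circle $|\zeta|=s$ that $f$ maps into $\partial U$. So
it takes the value $\eta$ somewhere in $s\Delta$. Evaluating
$g\circ f$ there, we obtain
$$
\frac{1-\eta}{1+\eta}\,e^{-\eta}\le\max(r,e^{-m})<1 .
$$
This inequality does not involve $f$, and it fails when $a$ is close
to $p$.
\end{proof}

\section{Scaling Maps}

\subsection{A linear fractional transformation}
Inequality (\ref{eq:taylor}) says that, inside $U$, the domain lies
between two round balls. A single map sends both of them to
ellipsoids centered at the origin.

\begin{lemma} \label{L:scale}
If $a\in\Omega\cap U$ is close enough to $p$, then there are a
Hilbert norm, with open unit ball $B$, and a biholomorphic map $F$ of
$\Omega\cap U$ onto an open subset of $\cH$ such that $F(a)=0$ and
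$$
rB\subset F(\Omega\cap U)\subset B .
$$
\end{lemma}

\begin{proof}
Put $t=-\rho(a)>0$ and $\lambda=-\partial\rho(a;\cdot)/t$, so that
$$
\rho(a)+d\rho(a;w)=-t\,\big(1+2\re\lambda(w)\big).
$$
For $c>0$ let
\begin{align*}
D_c&=\{w\mid c\|w\|^2/t<1+2\re\lambda(w)\},\\
E_c&=\{v\mid c\|v\|^2/t+|\lambda(v)|^2<1\}.
\end{align*}
Each $E_c$ is the unit ball of a Hilbert norm. The formulas
$$
M(w)=\frac{w}{1+\lambda(w)},\qquad M^{-1}(v)=\frac{v}{1-\lambda(v)}
$$
define a biholomorphic map of $\{\lambda\ne-1\}$ onto
$\{\lambda\ne1\}$. Since $1+2\re\lambda=|1+\lambda|^2-|\lambda|^2$,
it maps $D_c$ onto $E_c$ for every $c$.

Take $F(z)=M(z-a)$ and $B=E_r$. The left half of (\ref{eq:taylor})
gives $\Omega\cap U\subset a+D_r$. Hence $F$ is defined on
$\Omega\cap U$ and maps it into $B$.

Conversely, let $v\in rE_r$. Then $v\in E_{1/r}$, $|\lambda(v)|<r$
and $\|v\|<\sqrt t$. Thus $w=M^{-1}(v)$ lies in $D_{1/r}$, and
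$\|w\|<\sqrt t/(1-r)$. For $a$ close to $p$ we have
$\|a\|+\sqrt t/(1-r)<\delta$, so that $a+w\in U$. The right half of
(\ref{eq:taylor}) now gives $\rho(a+w)<0$. Hence
$v=F(a+w)\in F(\Omega\cap U)$.
\end{proof}

\subsection{The normalized scaling sequence}
Let $r_j=j/(j+1)$ for $j\ge1$. The automorphisms enter the proof only
through the following statement.

\begin{proposition} \label{P:seq}
For each $j$ there are an open set $\Omega_j\subset\Omega$, a
biholomorphic map $\sigma_j$ of $\Omega_j$ onto an open subset of
$\cH$, and a Hilbert norm $|\cdot|_j$, with open unit ball $B_j$,
such that
\begin{itemize}
\item[(a)] $K_{r_j}\subset\Omega_j$;
\item[(b)] $r_jB_j\subset\sigma_j(\Omega_j)\subset B_j$;
\item[(c)] $\sigma_j(q)=0$ and $d\sigma_j(q)=I$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $r=r_j$ and the corresponding $U$. Choose an automorphism
$\varphi$ such that Lemmas \ref{L:local} and \ref{L:scale} apply to
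$a=\varphi(q)$. With $F$ and $B$ as in Lemma~\ref{L:scale}, and with
$A=d(F\circ\varphi)(q)$, put
$$
\Omega_j=\varphi^{-1}(\Omega\cap U),\qquad
\sigma_j=A^{-1}\circ F\circ\varphi,\qquad B_j=A^{-1}B .
$$
Then (b) and (c) are clear. If $f$ is a disc centered at $q$, then
$\varphi\circ f$ is a disc centered at $a$, so (a) follows from
Lemma~\ref{L:local}.
\end{proof}

Let $\tau_j:r_jB_j\to\Omega$ be the restriction of $\sigma_j^{-1}$.
For $0<s\le1$ we have
\begin{equation} \label{eq:schwarz}
\tau_j(sr_jB_j)\subset K_s
\qquad\text{and}\qquad
\sigma_j(K_{sr_j})\subset sB_j .
\end{equation}
The first inclusion comes from the discs
$\zeta\mapsto\tau_j(r_j\zeta u)$ with $|u|_j=1$. The second is the
Schwarz lemma for $\zeta\mapsto\sigma_j(f(r_j\zeta))$, where $f$ is a
disc centered at $q$.

\section{Convergence of the Scaling Sequence}

\subsection{Two elementary lemmas}
The first lemma is a standard fact from the theory of the Lempert
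function (cf.\ [JAP]).

\begin{lemma} \label{L:join}
Every $x\in\Omega$ lies in $K_s$ for some $s<1$.
\end{lemma}

\begin{proof}
Join $q$ to $x$ by a path $[0,1]\to\Omega$. Its Bernstein polynomials
converge to it uniformly and have the same end points. So there is a
polynomial $P:\CC\to\cH$ with $P(0)=q$, $P(1)=x$ and
$P([0,1])\subset\Omega$. It maps a thin open rectangle
$R\supset[0,1]$ into $\Omega$. Compose $P$ with a Riemann map
$\Delta\to R$ that fixes $0$.
\end{proof}

The second is a quantitative form of Cartan's uniqueness theorem for
the ball.

\begin{lemma} \label{L:parseval}
Let $E$ be the open unit ball of a Hilbert norm $|\cdot|$, and let
$0<s<c<1$. If $g:cE\to c^{-1}E$ is holomorphic, $g(0)=0$ and
$dg(0)=I$, then
$$
|g(y)-y|\le\frac{\sqrt{c^{-2}-c^2}}{1-s/c}
\qquad\text{for } |y|\le s .
$$
\end{lemma}

\begin{proof}
For $|u|=1$ and $\zeta\in\Delta$, write
$g(c\zeta u)=c\zeta u+\sum_{n\ge2}b_n\zeta^n$. Parseval's identity
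gives $c^2+\sum_{n\ge2}|b_n|^2\le c^{-2}$. Hence
$|b_n|\le\sqrt{c^{-2}-c^2}$, and it remains to sum a geometric series
for $|\zeta|\le s/c$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
By (\ref{eq:schwarz}) and Proposition~\ref{P:seq}, for all $j$ and
$k$ we have a holomorphic map
\begin{equation} \label{eq:transition}
\sigma_k\circ\tau_j: r_jr_kB_j\longrightarrow B_k
\end{equation}
that fixes $0$ and has differential $I$ there.

\medskip
\noindent{\it Step 1. The norms converge.}
The Cauchy estimate for (\ref{eq:transition}) reads
$$
r_jr_k|v|_k\le|v|_j \qquad (v\in\cH).
$$
Hence $\limsup_k|v|_k\le|v|_j/r_j$ for every $j$, and so the finite
limit $|v|=\lim_k|v|_k$ exists. Letting either index tend to infinity
in the estimate, we find $r_j|v|\le|v|_j\le|v|/r_j$. The
parallelogram law passes to the limit, so $|\cdot|$ is a Hilbert
norm. Its open unit ball $E$ satisfies
\begin{equation} \label{eq:balls}
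r_jE\subset B_j\subset r_j^{-1}E .
\end{equation}
It suffices to map $\Omega$ biholomorphically onto $E$.

Let $0<s<s'<1$. By (\ref{eq:schwarz}) and (\ref{eq:balls}),
\begin{equation} \label{eq:sandwich}
\tau_j(sE)\subset K_{s'}
\quad\text{and}\quad
K_s\subset\tau_j(s'E)
\quad\text{for all large } j
\end{equation}
(it is enough that $r_j^2\ge\max(s',s/s')$). Since $\tau_j(s'E)$ is
open, it follows that $K_s$ lies in the interior of $K_{s''}$ for
$s'<s''<1$. By Lemma~\ref{L:join}, the interiors of the sets $K_s$,
$s<1$, therefore cover $\Omega$.

\medskip
\noindent{\it Step 2. The maps converge.}
For $k\ge j$, (\ref{eq:balls}) shows that Lemma~\ref{L:parseval}
applies to the map (\ref{eq:transition}) with $c=r_j^3$. Thus, for
each $s<1$,
\begin{equation} \label{eq:cauchy}
\lim_{j\to\infty}\ \sup_{k\ge j}\ \sup_{|y|\le s}
|\sigma_k(\tau_j(y))-y|=0 .
\end{equation}
At the point $x=\tau_j(y)$, the quantity under the suprema is
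$|\sigma_k(x)-\sigma_j(x)|$. So, by (\ref{eq:sandwich}), the sequence
$\sigma_j$ is uniformly Cauchy on each $K_s$, $s<1$. Its limit
$\sigma$ is holomorphic on $\Omega$. It maps $\Omega$ into $E$,
because (\ref{eq:sandwich}) gives $|\sigma|\le s'<1$ on $K_s$.
Letting $k\to\infty$ in (\ref{eq:cauchy}), we see that
$$
h_j=I-\sigma\circ\tau_j
$$
tends to $0$ uniformly on $sE$ for every $s<1$. By the Cauchy
estimates, so does $dh_j$.

\medskip
\noindent{\it Step 3. The limit is biholomorphic.}
Let $v\in E$ and $x_1,x_2\in\Omega$. By Lemma~\ref{L:join} and
(\ref{eq:sandwich}), there is $s<1$ such that $|v|<s$ and
$x_1,x_2\in\tau_j(sE)$ for all large $j$. Take $j$ so large that,
in addition, $|h_j|\le s-|v|$ and $|dh_j|\le1/2$ on $s\overline E$.
Then $y\mapsto v+h_j(y)$ is a contraction of $s\overline E$ into
itself. Its fixed points are the solutions of $\sigma(\tau_j(y))=v$.
Hence $\sigma$ takes the value $v$ exactly once on
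$\tau_j(s\overline E)$.

This shows that $\sigma(\Omega)=E$. With $v=\sigma(x_1)$, it also
shows that $\sigma(x_1)=\sigma(x_2)$ implies $x_1=x_2$. Finally,
$d(\sigma\circ\tau_j)=I-dh_j$ and $d\tau_j$ are invertible on $sE$,
so $d\sigma(x_1)$ is invertible. As $x_1$ is arbitrary, the inverse
function theorem shows that $\sigma^{-1}$ is holomorphic. \qed

\section{Concluding Remarks}

Kim and Ma also state their theorem for domains in separable Hilbert
manifolds. The proof above adapts to manifolds with one change.

\begin{theorem}
Theorem~\ref{T:main} remains true for a domain $\Omega$ in a
metrizable complex manifold modeled on $\cH$.
\end{theorem}

\begin{proof}
Identify the tangent space at $q$ with $\cH$. Only
Lemma~\ref{L:join}, which says that $K_1=\Omega$, needs a new proof.
Apply Lemma~\ref{L:local} twice, the second time with a smaller $U$.
We can then choose $\varphi$ in Proposition~\ref{P:seq} so that
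$f(r_j\Delta)\subset\Omega_j$ for every disc $f$ with
$f(0)\in K_{r_j}$.

Let $f$ be a disc with $f(0)\in K_1$, and let $\zeta\in\Delta$. By
(\ref{eq:schwarz}), $\limsup_j|\sigma_j(f(0))|_j<1$. The
Schwarz-Pick lemma, applied to the functions
$\xi\mapsto\langle\sigma_j(f(r_j\xi)),u\rangle_j$ with $|u|_j=1$,
gives $\limsup_j|\sigma_j(f(\zeta))|_j<1$. Hence
$f(\zeta)\in\tau_j(r_jB_j)\subset K_1$ for large $j$. Thus $K_1$
contains every coordinate ball in $\Omega$ that it meets. Since
$\Omega$ is connected, $K_1=\Omega$.
\end{proof}

In infinite dimensions, $C^2$ is sometimes taken to mean only that
the directional derivatives $d\rho(z;v)$ and $d^2\rho(z;v,w)$ are
jointly continuous in the point and the directions.
Theorem~\ref{T:main} is false under that reading, so the norm
continuity required in Section~2 cannot be dropped.

\begin{example} \label{E:weak}
Let $\chi\ge0$ be a smooth function on $\CC$ with compact support in
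$\{0<|w|<2\}$ and with $\chi(1)=4$. On $\CC\oplus\ell^2(\ZZ)$ put
$$
\rho(\zeta,z)=-\re\zeta+\|z\|^2+\sum_{n\in\ZZ}4^{-n}\chi(2^nz_n),
\qquad \Omega=\{\rho<0\}.
$$
The second directional derivative of the sum is
$\sum_n d^2\chi(2^nz_n;v_n,w_n)$. It is jointly continuous by
dominated convergence, and it vanishes at $z=0$. So the origin is
strongly pseudoconvex in the weaker sense. The linear isomorphism
$(\zeta,(z_n))\mapsto(\zeta/4,(z_{n-1}/2))$ multiplies $\rho$ by
$1/4$. It is therefore an automorphism of $\Omega$, and the orbit of
$(1,0)$ accumulates at the origin.

Let $\mu=\max_{|w|\le2}(|w|^2+\chi(w))\ge5$, and let
$f_t(w)=(t,we_0)$ for $|w|\le2$, where $e_0$ is the basis vector of
index $0$. For $t>\mu$ the image of $f_t$ lies in $\Omega$. The map
$f_\mu$ sends the circle $|w|=2$ into $\Omega$, but not the whole
disc. Suppose that $F:\Omega\to\BB$ were biholomorphic. As
$t\downarrow\mu$, the maps $F\circ f_t$ would converge uniformly on
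the circle. By the maximum principle they would converge on the whole
disc to a map into $\BB$. Applying $F^{-1}$ would place the image of
$f_\mu$ in $\Omega$, a contradiction.
\end{example}

\begin{thebibliography}{WWW}

\bibitem[BER]{BER} F. Berteloot, {\it Characterization of models in
$\CC^2$ by their automorphism groups}, Internat. J. Math. 5 (1994),
619--634.

\bibitem[BGK]{BGK} J. Byun, H. Gaussier and K.-T. Kim, {\it Weak-type
normal families of holomorphic mappings in Banach spaces and
characterization of the Hilbert ball by its automorphism group},
J. Geom. Anal. 12 (2002), 581--599.

\bibitem[DGZ]{DGZ} F. Deng, Q. Guan and L. Zhang, {\it Properties of
squeezing functions and global transformations of bounded domains},
Trans. Amer. Math. Soc. 368 (2016), 2679--2696.

\bibitem[EFI]{EFI} A. M. Efimov, {\it Extension of the Wong-Rosay
theorem to the unbounded case}, Sb. Math. 186 (1995), 967--976.

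\bibitem[FOR]{FOR} F. Forstneri\v c and J.-P. Rosay, {\it
Localization of the Kobayashi metric and the boundary continuity of
proper holomorphic mappings}, Math. Ann. 279 (1987), 239--252.

\bibitem[FRA]{FRA} S. Frankel, {\it Complex geometry of convex
domains that cover varieties}, Acta Math. 163 (1989), 109--149.

\bibitem[FRI]{FRI} B. L. Fridman, {\it Biholomorphic invariants of a
hyperbolic manifold and some applications}, Trans. Amer. Math. Soc.
276 (1983), 685--698.

\bibitem[GAU]{GAU} H. Gaussier, {\it Tautness and complete
hyperbolicity of domains in $\CC^n$}, Proc. Amer. Math. Soc. 127
(1999), 105--116.

\bibitem[GKK]{GKK} H. Gaussier, K.-T. Kim and S. G. Krantz, {\it A
note on the Wong-Rosay theorem in complex manifolds}, Complex Var.
Theory Appl. 47 (2002), 761--768.

\bibitem[JAP]{JAP} M. Jarnicki and P. Pflug, {\it Invariant Distances
and Metrics in Complex Analysis}, de Gruyter, Berlin, 1993.

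\bibitem[KIK]{KIK} K.-T. Kim and S. G. Krantz, {\it Characterization
of the Hilbert ball by its automorphism group}, Trans. Amer. Math.
Soc. 354 (2002), 2797--2818.

\bibitem[KMA]{KMA} K.-T. Kim and D. Ma, {\it Characterization of the
Hilbert ball by its automorphisms}, J. Korean Math. Soc. 40 (2003),
503--516. Lemma numbers refer to arXiv:math/0212023.

\bibitem[MUJ]{MUJ} J. Mujica, {\it Complex Analysis in Banach
Spaces}, North-Holland, Amsterdam, 1986.

\bibitem[PIN]{PIN} S. Pinchuk, {\it The scaling method and
holomorphic mappings}, Proc. Sympos. Pure Math. 52, Part 1, Amer.
Math. Soc., 1991, 151--161.

\bibitem[ROS]{ROS} J.-P. Rosay, {\it Sur une caract\'erisation de la
boule parmi les domaines de $\CC^n$ par son groupe d'automorphismes},
Ann. Inst. Fourier 29 (1979), no.~4, 91--97.

\bibitem[SIB]{SIB} N. Sibony, {\it A class of hyperbolic manifolds},
Ann. of Math. Stud. 100, Princeton Univ. Press, 1981, 357--372.

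\bibitem[WON]{WON} B. Wong, {\it Characterization of the unit ball in
$\CC^n$ by its automorphism group}, Invent. Math. 41 (1977),
253--257.

\end{thebibliography}

\end{document}
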